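\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

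\title[The matrix boundary Carath\'eodory--Fej\'er problem]{Solution of the matrix boundary Carath\'eodory--Fej\'er problem by root functions of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when arbitrary complex matrices, prescribed at finitely many real points, are the non-tangential Taylor coefficients of a matrix valued Nevanlinna function or, more generally, of a function with a given number of negative squares. The criterion needs no symmetry or non-degeneracy of the data. It also settles uniqueness, and a solvable problem always has a rational solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary behaviour of matrix valued Nevanlinna functions, that is, of functions that are holomorphic in the upper half plane and have non-negative imaginary part there. We determine which finite sequences of matrices occur as Taylor coefficients of such a function at real points. This is the matrix form of the boundary Carath\'eodory--Fej\'er problem, which goes back to R.~Nevanlinna \cite{N}.

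The scalar case is a good place to begin. Given $p_0,\dots,p_n\in\C$, one asks for a Nevanlinna function with
\begin{equation}\label{intro}
Q(z)=p_0+p_1z+\dots+p_nz^n+o(|z|^n)
\end{equation}
as $z\to0$ non-tangentially. Suppose that $p_s$ is the first non-real coefficient. Then a solution exists if and only if $s=2j$ is even, $\im p_s>0$, and the Hankel matrix $(p_{a+b+1})_{a,b=0}^{j-1}$ is positive definite. The coefficients after $p_s$ play no role. This theorem, together with its counterpart for real coefficients, is due to Bolotnikov \cite{B2} and to Agler, Lykova and Young \cite{ALY1,ALY2}.

For matrices there is no such dividing index, and three difficulties arise. First, the imaginary part of the prescribed polynomial vanishes to different orders in different directions, and these directions turn with $z$. Thus all scalar compressions of the data may be solvable while the matrix problem is not, see Example \ref{ex1}. Second, the block Hankel matrix of the data is not Hermitian, so it is not clear what the Pick matrix should be. Third, once it is found, a singular Pick matrix determines the solution in some directions only, and this partial information has to agree with the remaining coefficients at all points.

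The matrix results known to us, notably \cite{Ko,BGR,BD,B1}, treat data with a Hermitian structure in prescribed directions, or boundary values with invertible imaginary part. We know of no criterion for arbitrary matrix data, even at a single point. Remark \ref{history} gives more details.

Here we give such a criterion. It covers several points, and also the generalized Nevanlinna classes $\cN_\kappa$. One local inequality at each real point is necessary for every $\kappa$. If it holds, the inertia of one Hermitian form and the ranks of some linear systems give two integers $\kappa_0\le\kappa_1$, and the problem is solvable in $\cN_\kappa$ exactly for
$$
\kappa=\kappa_0\qquad\text{and}\qquad\kappa\ge\kappa_1,
$$
see Theorem \ref{main}. The classical case $\kappa=0$ is Corollary \ref{pick}.

The method comes from the work of Borogovac and Luger \cite{BL} on pole cancellation functions and root functions. They collect a Jordan chain in a polynomial $x(z)$ and correct it by the resolvent of a second self-adjoint relation, so that it becomes a defect element. The correction is negligible when the point is not an eigenvalue of the second relation, and a Hermitian constant can be chosen to achieve this. In \cite{BL} the function is given and its chains are analysed. We build the chains from the data and use the same correction to produce the function. The main additional step removes the non-Hermitian part of the data by an absolutely continuous measure concentrated near the given points.

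Section \ref{S2} fixes notation and recalls known facts. In Section \ref{S3} the necessary conditions are derived in \ref{ssnec} and the solutions are constructed in \ref{sssuf}. Nevanlinna and Schur functions are treated in \ref{sspick}, and examples follow in \ref{ssex}. The last section summarizes the result.

\section{Preliminaries}\label{S2}

For a matrix function $F$ put $F^\#(z):=F(\overline z)^*$, and call $F$ \emph{Hermitian} if $F^\#=F$. The open half planes are $\C^\pm$, and $(a,a'):=a'^*a$ for $a,a'\in\C^m$. The numbers of positive, negative and zero squares of a Hermitian form are denoted by $\nu_+$, $\nu_-$ and $\nu_0$.

\begin{definition}
A Hermitian $m\times m$ matrix function $Q$, meromorphic in $\C\setminus\R$, belongs to $\cN_\kappa$ if the kernel
$$
N_Q(z,w):=\frac{Q(z)-Q(w)^*}{z-\overline w},\qquad z,w\in\cD(Q)\cap\C^+,
$$
has exactly $\kappa$ negative squares. Here $\cD(Q)$ is the set of non-real points at which $Q$ is holomorphic. We then write $\kappa(Q)=\kappa$.
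\end{definition}

The class $\cN_0$ consists of the Nevanlinna functions. We use the following part of the realization theorem, see \cite{KL,HSW}.

\begin{proposition}\label{real}
For $Q\in\cN_\kappa$ there are a Pontryagin space $(\cK,[\,\cdot\,,\,\cdot\,])$ of negative index $\kappa$ and linear maps $\Gamma_z:\C^m\to\cK$, holomorphic in $z\in\cD(Q)$, whose ranges span a dense subspace and which satisfy
$$
\Gamma_{\overline w}^+\Gamma_z=\frac{Q(z)-Q(w)}{z-w},\qquad z,w\in\cD(Q),\ z\ne w.
$$
\end{proposition}

Let $f$ be a rational $\C^m$-valued function that vanishes at $\infty$ and has its poles in $\cD(Q)\cap\C^+$. Put $\Gamma[f]:=\sum\Res\Gamma_zf(z)$, summed over the poles of $f$. Since $\sum\Res_z f(z)/(z-w)=-f(w)$, we have
\begin{equation}\label{res1}
\Gamma_{\overline w}^+\Gamma[f]=Q(w)f(w)+\sum_{\text{poles of }f}\Res_z\frac{Q(z)f(z)}{z-w}
\end{equation}
for $w\in\cD(Q)$ not a pole of $f$. Let $g$ be a second function of this kind. Multiplying \eqref{res1} by $g^\#(w)$ and summing the residues at the poles of $g^\#$ gives
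\begin{equation}\label{res2}
\big[\Gamma[f],\Gamma[g]\big]=\sum_{\text{poles of }f\text{ and }g^\#}\Res\, g^\#Qf .
\end{equation}

Two further classical facts are needed.
\begin{itemize}
\item (Rellich, see \cite[Ch.~II, \S6]{Ka}.) A Hermitian matrix function holomorphic at a real point can be written near this point as $W\diag(\lambda_1,\dots,\lambda_m)W^\#$, with holomorphic $W$ and $\lambda_j=\lambda_j^\#$, and with $W^\#W=I$.
\item (Reduced bases, see \cite{F}.) A submodule of $\C[z]^{N}$ has a basis $y_1,\dots,y_r$ such that $\deg\sum q_iy_i=\max(\deg q_i+\deg y_i)$ for all polynomials $q_i$.
\end{itemize}

\section{Boundary data and root functions}\label{S3}

We write $z\hat\to\alpha$ for the non-tangential limit from $\C^+$ if $\alpha$ is real, and for the ordinary limit otherwise. Non-real points are admitted because they are useful in the proof of Theorem \ref{main}.

\begin{definition}
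The \emph{data} consist of a non-empty finite set of \emph{nodes} in $\C^+\cup\R$ and, for each node $\alpha$, an integer $n_\alpha\ge0$ and an $m\times m$ matrix function $P_\alpha$ holomorphic at $\alpha$. A generalized Nevanlinna function $Q$ is a \emph{solution} if at every node
$$
Q(z)=P_\alpha(z)+o(|z-\alpha|^{n_\alpha})\qquad\text{as }z\hat\to\alpha .
$$
\end{definition}

Only the Taylor polynomial of $P_\alpha$ of degree $n_\alpha$ matters. Let $Z$ consist of the nodes and their conjugates. For a non-real node put $n_{\overline\alpha}:=n_\alpha$ and $P_{\overline\alpha}:=P_\alpha^\#$. For a real node write
$$
P_\alpha=S_\alpha+i\Delta_\alpha\qquad\text{with Hermitian }S_\alpha,\ \Delta_\alpha .
$$
For $\beta\in Z$, the notation $F\equiv_\beta G$ means $F-G=O((z-\beta)^{n_\beta+1})$. Put
$$
k_\beta:=\begin{cases}n_\beta+1,&\beta\in\C^+,\\ \lfloor (n_\beta+1)/2\rfloor,&\beta\in\R,\\ 0,&\beta\in\C^-,\end{cases}
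\qquad b(z):=\prod_{\beta\in Z}(z-\beta)^{k_\beta},\qquad D:=\deg b .
$$
Note that
\begin{equation}\label{kk}
k_\beta+k_{\overline\beta}\le n_\beta+1,\qquad\beta\in Z.
\end{equation}
Let $\cR$ be the $mD$-dimensional space of functions $u/b$, where $u$ is a $\C^m$-valued polynomial of degree $<D$.

\begin{definition}
The data satisfy the \emph{local condition} if
\begin{itemize}
\item[{\bf (L)}] for each real node $\alpha$ there is a constant $C$ with $\Delta_\alpha(t)\ge-C|t-\alpha|^{n_\alpha+1}I$ for all real $t$ near $\alpha$.
\end{itemize}
In this case put
$$
\cX:=\{f\in\cR:\ f^\#\Delta_\alpha f\text{ is holomorphic at }\alpha\text{ for every real node }\alpha\},
$$
and define the \emph{Pick form}
$$
\fp(f,g):=\sum_{\beta\in Z}\Res_\beta\, g^\#P_\beta f,\qquad f,g\in\cX .
$$
\end{definition}

\begin{lemma}\label{factor}
Assume {\bf (L)}. At each real node $\alpha$ there is a holomorphic matrix function $B$ with $BB^\#\equiv_\alpha\Delta_\alpha$. For any such $B$ and $f\in\cR$, the function $f^\#\Delta_\alpha f$ is holomorphic at $\alpha$ if and only if $B^\#f$ is. Consequently $\cX$ is a linear space, $g^\#\Delta_\alpha f$ is holomorphic at $\alpha$ for $f,g\in\cX$, and $\fp$ is a Hermitian form on $\cX$.
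\end{lemma}

\begin{proof}
Diagonalize $\Delta_\alpha$ by Rellich's theorem. Condition {\bf (L)} says that each $\lambda_j$ either vanishes to an order $>n_\alpha$ or begins with a positive multiple of an even power of $z-\alpha$. Put $\mu_j:=0$ in the first case. In the second case let $\mu_j=\mu_j^\#$ be a holomorphic square root of $\lambda_j$. Then $B:=W\diag(\mu_j)$ is as required.

By \eqref{kk}, $g^\#(\Delta_\alpha-BB^\#)f$ is holomorphic at $\alpha$ for $f,g\in\cR$. On the real line $f^\#BB^\#f=\|B^\#f\|^2$, which gives the equivalence. Finally, $\fp(f,g)-\overline{\fp(g,f)}$ is the sum of $2i\Res_\alpha g^\#\Delta_\alpha f$ over the real nodes, and these residues vanish.
\end{proof}

So $u/b\in\cX$ means that $B^\#u$ vanishes to order at least $k_\alpha$ at each real node. The numerators $u$ are the root functions which replace the constant directions of the scalar theory. From now on $\nu_\pm$ and $\nu_0$ refer to $\fp$ on $\cX$.

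The degenerate directions are described by polynomial pairs. Let $\cM$ be the module of all pairs $(u,v)$ of $\C^m$-valued polynomials with
$$
v\equiv_\beta P_\beta u\quad(\beta\in Z),\qquad v\equiv_\alpha P_\alpha^\#u\quad(\alpha\in Z\cap\R).
$$
Let $\cM_d$ be the space of those pairs whose degree $\max(\deg u,\deg v)$ is at most $d$, and put
$$
r_d:=\min_{\beta\in Z}\ \dim\{u(\beta):(u,v)\in\cM_d\},\qquad 0\le d<D .
$$

\begin{definition}
A \emph{frame} is a pair $(U,V)$ of $m\times r$ matrix polynomials, $0\le r\le m$, such that the pairs of columns $(u_i,v_i)$ belong to $\cM$ and have degrees $d_i<D$, and $U(\beta)$ is injective for every $\beta\in Z$. Under {\bf (L)} its \emph{index} is
$$
\dim\cX-\nu_+-\sum_{i=1}^r(D-d_i).
$$
We also put
\begin{equation}\label{kappa}
\kappa_0:=\nu_-+\nu_0-\sum_{d=0}^{D-1}r_d,\qquad \kappa_1:=\kappa_0+\#\{d<D:r_d=m\}.
\end{equation}
\end{definition}

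\begin{lemma}\label{count}
Any two frames satisfy $U_1^\#V_2=V_1^\#U_2$. Under {\bf (L)}, the least index of a frame is $\kappa_0$, and the least index of a frame with $r<m$ is $\kappa_1$.
\end{lemma}

\begin{proof}
For $(u,v),(u',v')\in\cM_{D-1}$ we have $u'^\#v\equiv_\beta u'^\#P_\beta u\equiv_\beta v'^\#u$ at each $\beta\in Z$. By \eqref{kk} the polynomial $u'^\#v-v'^\#u$ has at least $2D$ zeros. Its degree is less than $2D$, so it vanishes.

For a frame with at most $s$ columns,
$$
\sum_i(D-d_i)=\sum_{d<D}\#\{i:d_i\le d\}\le\sum_{d<D}\min(r_d,s).
$$
To attain equality, choose columns successively from $\cM_0,\cM_1,\dots$. Suppose $j<\min(r_d,s)$ columns have been chosen. For each $\beta$, the pairs in $\cM_d$ with $u(\beta)\in\operatorname{span}\{u_1(\beta),\dots,u_j(\beta)\}$ form a proper subspace. Finitely many proper subspaces do not cover $\cM_d$, so a further column can be taken from $\cM_d$. Now put $s=m$ and $s=m-1$.
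\end{proof}

The next two sections show that solutions yield frames and that frames yield solutions.

\subsection{Frames by means of solutions}\label{ssnec}

\begin{theorem}\label{nec}
Let $Q\in\cN_\kappa$ be a solution, and let $\cK$ be as in Proposition \ref{real}.
\begin{enumerate}
\item The data satisfy {\bf (L)}.
\item There is a linear map $J:\cX\to\cK$ with $[Jf,Jg]=\fp(f,g)$. In particular $\kappa\ge\nu_-$.
\item There is a frame of index at most $\kappa$ with $QU=V$ on $\cD(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take the $P_\alpha$ to be polynomials. At a real node, $Q$ has the expansion $P_\alpha^\#$ from the lower half plane.

(1) Suppose that {\bf (L)} fails at a node, say at $0$. Then an eigenvalue of $\Delta_0$ has the form $\lambda(t)=ct^s+O(t^{s+1})$ with $s\le n_0$, where $cx^s<0$ for all $x$ in an open half line. Let $\xi$ be the Taylor polynomial of degree $n_0$ of the corresponding column of $W$, and put $p:=\xi^\#S_0\xi$. Non-tangentially from $\C^\pm$,
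\begin{equation}\label{qq}
(\xi^\#Q\xi)(z)=p(z)\pm icz^s+o(|z|^s).
\end{equation}
Fix distinct points $x_0,\dots,x_\kappa$ in the half line and an integer $M>\deg\xi$ with $2M\ge\max(\deg p,s)+2$. Put
$$
\varphi_j(z):=(z-x_j-i\eta)^{-M},\qquad G_{jl}:=c\int_\R t^s\varphi_j(t)\overline{\varphi_l(t)}\,dt .
$$
As $\eta\downarrow0$, the matrix $\eta^{2M-1}G$ tends to a positive multiple of $\diag(cx_j^s)$. Fix $\eta>0$ so that $G$ is negative definite.

For small $y>0$ apply \eqref{res2} to $f_j(z):=\xi(z)\varphi_j(z/y)$ and insert \eqref{qq}. The term $p$ contributes the sum of all residues of a rational function that is $O(z^{-2})$, hence zero. The terms $\pm icz^s$ contribute $\pi^{-1}y^{s+1}G_{jl}$ by the residue theorem in the two half planes. The remainder contributes $o(y^{s+1})$, as one sees by integrating over circles of radius $\eta y/2$ about the poles. So for small $y$ the $\kappa+1$ vectors $\Gamma[f_j]$ have a negative definite Gram matrix. This is impossible.

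(2) For $f=u/b\in\cX$ and small $y>0$ put $f_y(z):=u(z)/b(z-iy)$. Let $g=u'/b\in\cX$. By \eqref{res2},
\begin{equation}\label{gram}
\big[\Gamma[f_y],\Gamma[g_{y'}]\big]=\sum\Res\frac{(u'^\#Qu)(z)}{b(z-iy)\,b^\#(z+iy')} .
\end{equation}
As $y,y'\downarrow0$, the residues near a non-real $\beta\in Z$ tend to $\Res_\beta g^\#P_\beta f$.

Let $\alpha$ be a real node with $k:=k_\alpha\ge1$. By Lemma \ref{factor}, $u'^\#\Delta_\alpha u=O((z-\alpha)^{2k})$. Since $n_\alpha\ge2k-1$, it follows that
$$
u'^\#Qu=u'^\#P_\alpha u+e,\qquad e(z)=o(|z-\alpha|^{2k-1}),
$$
non-tangentially from \emph{both} half planes. The residues of the first term at $\alpha+iy$ and $\alpha-iy'$ add up to an integral over a fixed circle about $\alpha$, which tends to $\Res_\alpha g^\#P_\alpha f$. On the circle $|z-\alpha-iy|=y/2$ the denominator in \eqref{gram} is bounded below by a constant times $y^{2k}$, uniformly in small $y'$. So the residue coming from $e$ at $\alpha+iy$ tends to zero. The same holds at $\alpha-iy'$. Hence \eqref{gram} tends to $\fp(f,g)$.

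Let $f^\flat\in\cR$ be the sum of the principal parts of $P_\beta f$ at the points $\beta\in Z$. The same estimate, applied to \eqref{res1}, gives
\begin{equation}\label{flat}
\lim_{y\downarrow0}\Gamma_{\overline w}^+\Gamma[f_y]=Q(w)f(w)-f^\flat(w),\qquad w\in\cD(Q)\setminus Z .
\end{equation}
The vectors $\Gamma_{\overline w}h$ with these $w$ span a dense subspace of $\cK$. It therefore contains $e_1,\dots,e_\kappa$ with $[e_i,e_j]=-\delta_{ij}$, and $[x,x]+2\sum_j|[x,e_j]|^2$ is the square of a norm defining the topology of $\cK$. By the two limits just found, $\Gamma[f_y]$ is a Cauchy family in this norm. Its limit $Jf$ has the required property.

(3) Let $\cM_Q$ be the module of polynomial pairs with $Qu=v$ on $\cD(Q)$. The expansions of $Q$ from both half planes show that $\cM_Q\subset\cM$. Let $(u_i,v_i)$ be a reduced basis of $\cM_Q$, with degrees $d_i$.

Suppose $\sum c_iu_i(\beta)=0$ for constants $c_i$ and some $\beta\in Z$. Then also $\sum c_iv_i(\beta)=0$, so $\sum c_i(u_i,v_i)/(z-\beta)\in\cM_Q$. Uniqueness of coordinates in a basis forces all $c_i=0$. Thus the basis elements with $d_i<D$ form a frame with $QU=V$. The elements of $\cM_Q$ of degree $<D$ form a space of dimension $\sum_{d_i<D}(D-d_i)$.

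If $Jf=0$, then \eqref{flat} shows that $(bf,bf^\flat)$ lies in this space. Hence $\dim\ker J\le\sum_{d_i<D}(D-d_i)$. Now $\cX$ has a non-positive subspace of dimension $\dim\cX-\nu_+$. Its image under $J$ is non-positive in $\cK$, so it has dimension at most $\kappa$. This gives $\dim\cX-\nu_+-\dim\ker J\le\kappa$, as claimed.
\end{proof}

\begin{remark}
The vectors $Jf$ are combinations of boundary derivatives of $\Gamma_zu(z)$. Obtaining them from limits of the kernel is the argument of \cite[Theorem 3.3]{BL}. The proof above shows that the expansion of $Q$ alone supplies these limits along the root functions $u$.
\end{remark}

\subsection{Solutions by means of frames}\label{sssuf}

We first impose a restriction on the data. It is removed in Theorem \ref{general}.

\begin{theorem}\label{herm}
Assume that $n_\alpha$ is odd and $\Delta_\alpha=0$ at every real node. Given a frame, there is a Hermitian rational solution $Q$, holomorphic at the nodes, such that $\kappa(Q)$ is at most the index of the frame.
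\end{theorem}

The proof needs a construction and two lemmas. Under the present assumptions $\cX=\cR$. Put
$$
\mathcal L:=\{Uq/b:\ q=(q_i)\text{ polynomial},\ \deg q_i<D-d_i\}\subset\cR .
$$
Since $U$ has full column rank, $\dim\mathcal L=\sum(D-d_i)$. For $f=Uq/b\in\mathcal L$ and $g\in\cR$, \eqref{kk} gives $\fp(f,g)=\sum\Res g^\#Vq/b$. This is zero because the function is $O(z^{-2})$. So $\fp$ induces a form on $\cR/\mathcal L$.

Adjoin a dual neutral vector for each vector in a basis of the isotropic part of $\cR/\mathcal L$. This gives a finite dimensional non-degenerate space $\cK$ and a linear map $\iota:\cR\to\cK$ with
$$
[\iota f,\iota g]=\fp(f,g),\qquad\ker\iota=\mathcal L .
$$
The negative index of $\cK$ is $\nu_-+\nu_0-\dim\mathcal L$, which is the index of the frame.

For $f\in\cR$ define
$$
Ef:=\lim_{z\to\infty}zf(z),\qquad Tf:=zf-Ef\in\cR,\qquad Cf:=\sum_{\beta\in Z}\Res_\beta P_\beta f .
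$$
Since $P_{\overline\beta}=P_\beta^\#$ for all $\beta\in Z$, the definition of $\fp$ gives
\begin{equation}\label{lyap}
\fp(Tf,g)-\fp(f,Tg)=(Cf,Eg)-(Ef,Cg).
\end{equation}
Equip $\mathcal W:=\cK\times\cK\times\C^m\times\C^m$ with the non-degenerate skew-Hermitian form
$$
\big\langle(x,x',a,c),(y,y',a',c')\big\rangle:=[x',y]-[x,y']-(c,a')+(a,c').
$$
Put $N:=\dim\cK+m$ and
$$
\cG_0:=\{(\iota f,\iota Tf,Ef,Cf):f\in\cR\},\qquad\cZ_z:=\{(x,zx,0,c):x\in\cK,\ c\in\C^m\}.
$$
By \eqref{lyap}, $\cG_0$ is neutral. Moreover $\dim\cZ_z=N$ and $\cZ_z^\perp=\cZ_{\overline z}$.

\begin{lemma}\label{extend}
There is a neutral subspace $\cG\supset\cG_0$ of dimension $N$ with $\cG\cap\cZ_\beta=\{0\}$ for all $\beta\in Z$.
\end{lemma}

\begin{proof}
We first show $\cG_0\cap\cZ_\beta=\{0\}$. Let $f=u/b$ give an element of this intersection. Then $Ef=0$ and $(z-\beta)f\in\mathcal L$, that is, $(z-\beta)u=Uq$ with $\deg q_i<D-d_i$. As $U(\beta)$ is injective, $q=(z-\beta)\tilde q$ with a polynomial $\tilde q$. Hence $f=U\tilde q/b\in\mathcal L$, so $\iota f=0$ and $\iota Tf=\beta\iota f=0$. Also $\deg V\tilde q\le D-2$, so $Cf=\sum\Res V\tilde q/b=0$.

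The space $\mathcal W$ has dimension $2N$ and contains the neutral subspace $\cZ_0$ of dimension $N$. Therefore $\cG_0^\perp/\cG_0$ can be identified with $\C^{N'}\times\C^{N'}$, $N':=N-\dim\cG_0$, in such a way that graphs of Hermitian matrices are neutral. The space $\cZ_\beta\cap\cG_0^\perp=(\cZ_{\overline\beta}+\cG_0)^\perp$ has dimension $N'$ and meets $\cG_0$ trivially. Its image in the quotient is thus the range of an injective matrix $\binom{K_\beta}{L_\beta}$ with square blocks.

The graph of a matrix $S$ meets this range trivially if and only if $\det(L_\beta-SK_\beta)\ne0$. This holds for some complex $S$, because the range and $\{0\}\times\C^{N'}$ have a common complement. So $\prod_\beta\det(L_\beta-SK_\beta)$ is a non-zero polynomial in the entries of $S$, and it cannot vanish at all Hermitian $S$. Choose a Hermitian $S$ at which it does not vanish, and let $\cG$ be the preimage of the graph of $S$.
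\end{proof}

Whenever $\mathcal W=\cG\dotplus\cZ_z$, there are for each $y\in\cK$ and $a\in\C^m$ unique $x$ and $c$ with $(x,y+zx,a,c)\in\cG$. We write them as
\begin{equation}\label{defQ}
x=R_zy+\Gamma_za,\qquad c=\Psi_zy+Q(z)a .
\end{equation}
They solve a square linear system whose matrix is affine in $z$ and, by Lemma \ref{extend}, invertible on $Z$. So $R_z$, $\Gamma_z$, $\Psi_z$ and $Q(z)$ are rational and holomorphic on $Z$. Neutrality of $\cG$ gives
\begin{equation}\label{kernel}
(z-\overline w)\,\Gamma_w^+\Gamma_z=Q(z)-Q(w)^* .
\end{equation}
Thus $Q$ is Hermitian, and $\kappa(Q)$ is at most the negative index of $\cK$.

Note that $R_z$ is the resolvent of the relation formed by the pairs $(x,x')$ with $(x,x',0,c)\in\cG$ for some $c$. The choice of $S$ ensures that no node is an eigenvalue of this relation. We can therefore apply the correction of \cite[Section 3.2]{BL}.

\begin{lemma}\label{chain}
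Let $\alpha$ be a node, $k:=k_\alpha$, and $P_\alpha(z)=\sum_jP_j(z-\alpha)^j$. For $h\in\C^m$ put
$$
f_j(t):=\frac{h}{(t-\alpha)^{j+1}},\qquad x_j:=\iota f_j,\qquad x(z):=\sum_{j<k}(z-\alpha)^jx_j .
$$
Then
\begin{align}
\Gamma_zh&=x(z)+(z-\alpha)^kR_zx_{k-1},\label{corr1}\\
Q(z)h&=\sum_{j<k}(z-\alpha)^jP_jh+(z-\alpha)^k\Psi_zx_{k-1}.\label{corr2}
\end{align}
\end{lemma}

\begin{proof}
The $f_j$ form a Jordan chain of $T$, that is, $Tf_j=\alpha f_j+f_{j-1}$ with $f_{-1}=0$. Moreover $Ef_j=\delta_{j0}h$ and $Cf_j=P_jh$. Hence $\sum_{j<k}(z-\alpha)^jf_j$ gives the element
$$
\Big(x(z),\ zx(z)-(z-\alpha)^kx_{k-1},\ h,\ \sum_{j<k}(z-\alpha)^jP_jh\Big)
$$
of $\cG_0\subset\cG$. Compare with \eqref{defQ} for $y=-(z-\alpha)^kx_{k-1}$ and $a=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{herm}]
It remains to check that $Q$ is a solution. At a non-real node $k=n_\alpha+1$, and \eqref{corr2} is the required expansion.

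At a real node $n_\alpha=2k-1$. Let $Q_j$ be the Taylor coefficients of $Q$ at $\alpha$. By \eqref{corr2}, $Q_0=P_0$. By \eqref{corr1}, the first $k$ Taylor coefficients of $\Gamma_zh$ are $x_0,\dots,x_{k-1}$. Let $f_j'$ and $x_j'$ correspond to a second vector $h'$. Expanding \eqref{kernel} in $z-\alpha$ and $\overline w-\alpha$, we get for $i,j<k$
$$
(Q_{i+j+1}h,h')=[x_i,x_j']=\fp(f_i,f_j')=(P_{i+j+1}h,h').
$$
So $Q_j=P_j$ for all $j\le2k-1$.
\end{proof}

We now turn to arbitrary data. With a frame we associate the rational functions
$$
U^\dagger:=(U^\#U)^{-1}U^\#,\qquad\Pi:=I-UU^\dagger,\qquad\Sigma:=VU^\dagger+(VU^\dagger)^\#\Pi .
$$
For $r=0$ these are understood as $\Pi=I$ and $\Sigma=0$. They are holomorphic at every real $x$ at which $U(x)$ is injective. There $\Pi(x)$ is the orthogonal projection onto $(\ran U(x))^\perp$. Using $U^\#V=V^\#U$ from Lemma \ref{count}, one finds
\begin{equation}\label{sigma}
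\Pi^\#=\Pi=\Pi^2,\qquad\Pi U=0,\qquad\Sigma^\#=\Sigma,\qquad\Sigma U=V .
\end{equation}

\begin{theorem}\label{general}
Assume {\bf (L)}. Given a frame, there is a solution $Q$ such that $\kappa(Q)$ is at most the index of the frame, and $Q$ coincides in $\C^+$ with a rational function holomorphic at the nodes.
\end{theorem}

\begin{proof}
In this proof $\alpha$ runs through the real nodes.

\emph{Step 1: factors adapted to the frame.} We have $S_\alpha U\equiv_\alpha V$ and $\Delta_\alpha U\equiv_\alpha0$. Hence $\Sigma\equiv_\alpha S_\alpha(I-\Pi)+(I-\Pi)S_\alpha\Pi$, and
\begin{equation}\label{adapt}
\Sigma+\Pi S_\alpha\Pi\equiv_\alpha S_\alpha,\qquad\Pi\Delta_\alpha\Pi\equiv_\alpha\Delta_\alpha .
\end{equation}
Let $B$ be as in Lemma \ref{factor} and put $\delta:=\det U^\#U$. Then $\delta\Pi$ is a polynomial and $\delta(\alpha)\ne0$. Choose a matrix polynomial $C_\alpha$ with $C_\alpha\equiv_\alpha B/\delta$ and $C_\alpha\equiv_\beta0$ for $\beta\in Z\setminus\{\alpha\}$. The polynomial $B_\alpha:=\delta\Pi C_\alpha$ satisfies
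\begin{equation}\label{Balpha}
B_\alpha^\#U=0,\qquad B_\alpha B_\alpha^\#\equiv_\alpha\Delta_\alpha,\qquad B_\alpha\equiv_\beta0\quad(\beta\in Z\setminus\{\alpha\}).
\end{equation}

\emph{Step 2: a Nevanlinna function carrying the imaginary parts.} Fix an integer $\ell>n_\alpha+\deg B_\alpha$ for all $\alpha$, and put $\chi(s):=1/(1+s^{2\ell})$. For $0<\eps<1$ define
$$
\rho_\alpha(z):=\chi\Big(\frac{z-\alpha}{\eps}\Big)B_\alpha(z)B_\alpha^\#(z).
$$
We take $\eps$ so small that the poles of $\rho_\alpha$ avoid $Z$. This function vanishes at $\infty$ and is non-negative on $\R$. Write $\rho_\alpha=\rho_\alpha^++\rho_\alpha^-$, where $\rho_\alpha^\pm$ vanishes at $\infty$ and has its poles in $\C^\pm$. Put
$$
H_\alpha:=i(\rho_\alpha^--\rho_\alpha^+),\qquad H:=\sum_\alpha H_\alpha,\qquad F(z):=\frac1\pi\sum_\alpha\int_\R\frac{\rho_\alpha(t)}{t-z}\,dt .
$$
Then $H$ is Hermitian and rational, and $F\in\cN_0$. In $\C^+$ we have $F=2i\sum\rho_\alpha^-=H+i\sum\rho_\alpha$. By \eqref{Balpha}, this rational function satisfies
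\begin{equation}\label{FH}
F\equiv_\alpha H+i\Delta_\alpha\quad\text{at real nodes},\qquad F\equiv_\beta H\quad\text{at non-real nodes}.
\end{equation}
Since $\rho_\alpha U=0$, the function $\rho_\alpha^+U=-\rho_\alpha^-U$ has no poles. So $HU$ is a polynomial, and its $i$-th column has degree less than $\deg u_i$.

\emph{Step 3: new data.} Let $Z_e$ be the set of real nodes with even $n_\alpha$. Raise $n_\alpha$ by one for $\alpha\in Z_e$, keep the other orders, and put
\begin{align*}
\widetilde P_\alpha&:=\Sigma+\Pi S_\alpha\Pi+\eps^{-1}(z-\alpha)^{n_\alpha+1}\Pi-H&&\text{at real nodes},\\
\widetilde P_\beta&:=P_\beta-H&&\text{at non-real nodes}.
\end{align*}
Here $n_\alpha$ and $\equiv_\alpha$ keep their original meaning, and objects belonging to the new data carry a tilde. The new data satisfy the assumptions of Theorem \ref{herm}, and $\widetilde D=D+|Z_e|$. By \eqref{sigma} and Step 2, $(U,V-HU)$ is a frame for them, with degrees at most $d_i$.

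If $\widetilde Q$ is the solution given by Theorem \ref{herm}, then $Q:=\widetilde Q+F$ solves the original problem by \eqref{adapt} and \eqref{FH}. Moreover $\kappa(Q)\le\kappa(\widetilde Q)$, since $N_F$ is a non-negative kernel. It therefore suffices to show that, for small $\eps$, the new frame has no larger index than the old one.

\emph{Step 4: the new Pick form.} The space $\widetilde\cR\supset\cR$ does not depend on $\eps$. Fix a norm on it. For $f\in\widetilde\cR$ and $\alpha\in Z_e$ put $f_\alpha:=\lim_{z\to\alpha}(z-\alpha)^{k_\alpha+1}f(z)$. Then
\begin{equation}\label{newform}
\widetilde\fp(f,f)=\fp_0(f,f)+\eps^{-1}\sum_{\alpha\in Z_e}\|\Pi(\alpha)f_\alpha\|^2-\sum_\alpha\sum_{\beta\in Z}\Res_\beta f^\#H_\alpha f .
\end{equation}
Here $\fp_0$ is the Hermitian form built from $\Sigma+\Pi S_\alpha\Pi$ at the real nodes and from $P_\beta$ at the other points of $Z$. It does not depend on $\eps$. By \eqref{adapt} and Lemma \ref{factor} it equals $\fp$ on $\cX$.

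Fix $\alpha$. By \eqref{Balpha}, $h:=B_\alpha^\#f$ is a Laurent polynomial in $z-\alpha$ with exponents between $-\ell$ and $\ell$. Write $h=h_-+h_+$, where $h_-$ is the principal part, and put $g(s):=h(\alpha+\eps s)$. The residues of $f^\#H_\alpha f$ in $\C$ add up to zero. At the poles of $\rho_\alpha$ in $\C^\pm$, the function $H_\alpha$ has the same principal parts as $\mp i\rho_\alpha$. Therefore
$$
\sum_{\beta\in Z}\Res_\beta f^\#H_\alpha f=\eps\,\Phi(g),\qquad
\Phi(g):=i\sum_{\zeta^{2\ell}=-1}\sgn(\im\zeta)\,\Res_\zeta\,\chi\,g^\#g .
$$
The Hermitian form $\Phi$, on Laurent polynomials with exponents between $-\ell$ and $\ell$, does not depend on $\eps$.

If $g$ contains only negative powers, replace $\chi$ by $\chi-1$. This does not change the residues at the points $\zeta$, and $(\chi-1)g^\#g$ has no real pole and is $O(s^{-2})$. Hence, for such $g\neq0$,
$$
\Phi(g)=-\frac1\pi\int_\R\big(1-\chi(s)\big)\|g(s)\|^2\,ds<0 .
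$$
It follows that $-\Phi(g)\ge c\|g_-\|^2-C\|g_+\|^2$ for all $g$. Here the norms are Euclidean norms of the coefficients, and $c,C$ denote positive constants independent of $\eps$. Since $\|g_-\|\ge\eps^{-1}\|h_-\|$ and $\|g_+\|\le\|h_+\|\le C\|f\|$, formula \eqref{newform} yields
\begin{equation}\label{penalty}
\widetilde\fp(f,f)\ge\fp_0(f,f)+c\,\eps^{-1}\|\Lambda f\|^2-C\eps\|f\|^2 .
\end{equation}
The linear map $\Lambda$ collects the principal parts of $B_\alpha^\#f$ at all real nodes and the vectors $\Pi(\alpha)f_\alpha$ for $\alpha\in Z_e$.

\emph{Step 5: counting squares.} Put $\mathcal Y:=\ker\Lambda$. By Lemma \ref{factor} we have $\mathcal Y\cap\cR=\cX$. So $\cX$ is the kernel of the map $f\mapsto(f_\alpha)_{\alpha\in Z_e}$ on $\mathcal Y$. On $\mathcal Y$ each $f_\alpha$ lies in the $r$-dimensional space $\ker\Pi(\alpha)$. Hence
$$
\dim\mathcal Y\le\dim\cX+r|Z_e| .
$$
Let $\cX_+\subset\cX$ be a positive subspace of dimension $\nu_+$, and let $\mathcal Y'$ be a complement of $\mathcal Y$ in $\widetilde\cR$. For $f=f_1+f_2$ with $f_1\in\cX_+$ and $f_2\in\mathcal Y'$ we have
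$$
\fp_0(f,f)\ge c\|f_1\|^2-C\|f_2\|^2,\qquad\|\Lambda f\|\ge c\|f_2\| .
$$
By \eqref{penalty}, $\widetilde\fp$ is positive definite on $\cX_+\dotplus\mathcal Y'$ for small $\eps$. Thus $\widetilde\nu_+\ge\nu_++\dim\widetilde\cR-\dim\mathcal Y$. The index of the new frame is therefore at most
$$
\dim\mathcal Y-\nu_+-\sum_{i=1}^r\big(D+|Z_e|-d_i\big)\le\dim\cX-\nu_+-\sum_{i=1}^r(D-d_i).
$$
This completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
If {\bf (L)} fails, there is no solution in any class $\cN_\kappa$. If {\bf (L)} holds and $\kappa_0,\kappa_1$ are given by \eqref{kappa}, then the following is true.
\begin{enumerate}
\item There is a solution in $\cN_\kappa$ if and only if $\kappa=\kappa_0$ or $\kappa\ge\kappa_1$.
\item If $\kappa_0<\kappa_1$, the solution in $\cN_{\kappa_0}$ is unique. It is a Hermitian rational function, holomorphic at the nodes.
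\item For each $\kappa\ge\kappa_1$ there are infinitely many solutions in $\cN_\kappa$ that are rational in $\C^+$ and holomorphic at the nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{nec}(1), so assume {\bf (L)}. By Lemma \ref{count}, all frames with $m$ columns, if there are any, give the same Hermitian rational function $Q_*=VU^{-1}$. By Theorem \ref{nec}(3) and Lemma \ref{count}, every solution has $\kappa(Q)\ge\kappa_0$, and every solution other than $Q_*$ has $\kappa(Q)\ge\kappa_1$. Theorem \ref{general} gives a solution with $\kappa(Q)=\kappa_0$. This proves (2), and (1) will follow from (3).

To prove (3) we enlarge the data in two ways. Let a frame with $r<m$ be given, and let $x$ be a real point, not a node, at which $U(x)$ is injective. Then $\Pi(x)\ne0$.

(a) Add the node $x$ with $n_x=0$ and $P_x:=\Sigma(x)+ic\,\Pi(x)$, where $c>0$. Condition {\bf (L)} persists, and $D$, $\cX$ and $\fp$ are unchanged. By \eqref{sigma}, $(U,V)$ remains a frame, with the same index. Theorem \ref{general} gives solutions $Q_c$ with $\kappa(Q_c)$ at most this index. Their boundary values at $x$ are distinct and not Hermitian.

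(b) Add the node $x$ with $n_x=1$ and
$$
P_x:=\Sigma+c\,(z-x)\,\Pi\,\big(\Pi(x)-2ee^*\big)\,\Pi,
$$
where $e$ is a unit vector in $\ran\Pi(x)$. Again {\bf (L)} persists and $(U,V)$ remains a frame. The number $D$ grows by one, and $\cX$ is enlarged by the functions $h/(z-x)$, $h\in\C^m$. The new form restricts to $\fp$ on $\cX$. It depends on $c$ only through the term $c\,((\Pi(x)-2ee^*)h,h)$, where $h=\Res_xf$. So for large $c$ the number $\nu_-$ grows by at least $1$, and $\nu_+$ grows by at least $m-r-1$. The index of the frame grows by at most $m-(m-r-1)-r=1$.

We claim that for each $\kappa\ge\kappa_1$ the data can be enlarged so that {\bf (L)} holds, $\nu_-\ge\kappa$, and there is a frame with $r<m$ and index at most $\kappa$. By (b) it suffices to treat $\kappa=\kappa_1$. Apply (a) to a frame with $r<m$ and index $\kappa_1$. The resulting solution $Q$ is not a Hermitian rational function, so $\kappa(Q)=\kappa_1$. Choose finitely many points of $\cD(Q)\cap\C^+$ at which the block matrix of $N_Q$ has $\kappa_1$ negative eigenvalues. Add those that are not yet nodes to the original data, with order $0$ and with the values of $Q$. By \eqref{res2} the enlarged data have $\nu_-\ge\kappa_1$. Theorem \ref{nec}(3), applied to $Q$ and these data, gives a frame of index at most $\kappa_1$. It has $r<m$, since otherwise $Q=VU^{-1}$. This proves the claim.

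Finally apply (a) to the data from the claim. We obtain infinitely many solutions $Q_c$ of the required form with $\kappa(Q_c)\le\kappa$. Theorem \ref{nec}(2) gives $\kappa(Q_c)\ge\kappa$.
\end{proof}

\begin{remark}\label{history}
The closest earlier results are \cite{B2,ALY1,ALY2}. They treat arbitrary complex coefficients for $m=1$, one node and $\kappa=0$. The methods of \cite{ALY1,ALY2} rest on the reduction of Julia and Nevanlinna. The cut-off $\chi$ above has a role similar to that of the peak functions in \cite[Section 4]{ALY1}.

Matrix boundary problems in the definite class, with a Hermitian Pick matrix, are studied in \cite{Ko,BGR,BD}, and the degenerate matrix Hamburger problem in \cite{B1}. Indefinite matrix problems with a non-degenerate Pick matrix are treated in \cite{AD}. A gap in the set of admissible $\kappa$ was found for scalar functions by Woracek \cite{W} for non-real nodes, and by Derkach, Hassi and de Snoo \cite{DHS} for real coefficients at one boundary point.

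Extending a neutral subspace built from the data is the standard operator approach to interpolation, cf.\ \cite{KKY,AD}. The module $\cM$ and its reduced bases are familiar from rational interpolation without positivity constraints \cite{ABKW}.
\end{remark}

\subsection{Nevanlinna and Schur functions}\label{sspick}

For $\kappa=0$ the result takes the following form.

\begin{corollary}\label{pick}
There is a solution in $\cN_0$ if and only if {\bf (L)} holds, $\fp$ is non-negative on $\cX$, and
$$
\dim\ker\fp=r_0+r_1+\dots+r_{D-1}.
$$
The last condition is automatic if $\fp$ is positive definite. A solvable problem has exactly one solution in $\cN_0$ if and only if $r_d=m$ for some $d<D$.
\end{corollary}

\begin{proof}
Assume {\bf (L)}. The value $\kappa_0$ is attained, so $\kappa_0\ge\nu_-$ by Theorem \ref{nec}(2). This means $\sum r_d\le\nu_0$. Hence $\kappa_0=0$ if and only if $\nu_-=0$ and $\sum r_d=\nu_0$. Now apply Theorem \ref{main}.
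\end{proof}

The corollary also decides whether there is a contractive holomorphic $p\times q$ matrix function $s$ on the unit disc with given non-tangential Taylor polynomials at finitely many points of the closed disc. Padding the data with zeros to size $m=\max(p,q)$ does not affect solvability, since solutions can be padded and compressed. For the square problem choose a M\"obius map $\phi$ of $\C^+$ onto the disc such that $\phi(\infty)$ is not a node. Choose also a unimodular $\zeta$ that is not an eigenvalue of any prescribed value of $s$. By the maximum principle, $\zeta-s$ is invertible in the disc for every solution $s$. Then
$$
Q=i(\zeta+s\circ\phi)(\zeta-s\circ\phi)^{-1}
$$
is a bijection between the solutions $s$ and the solutions in $\cN_0$ for the data transformed by the same formula.

\subsection{Examples}\label{ssex}

\begin{example}
Let $m=1$ and consider \eqref{intro}. If $p_s$ is the first non-real coefficient, then {\bf (L)} says that $s=2j$ and $\im p_s>0$. The space $\cX$ is spanned by $z^{-1},\dots,z^{-j}$, and the matrix of $\fp$ is $(p_{a+b+1})_{a,b=0}^{j-1}$. The congruence $\Delta_0u\equiv_00$ forces $u(0)=0$, so all $r_d$ vanish. Thus there is a solution in $\cN_\kappa$ exactly for $\kappa\ge\nu_-+\nu_0$. For $\kappa=0$ this is the theorem quoted in the introduction.
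\end{example}

\begin{example}\label{ex1}
Take the single node $0$ with $n_0=3$ and
$$
P_0(z)=\begin{pmatrix}\gamma z&0\\0&z+az^3\end{pmatrix}+i\begin{pmatrix}1&z\\z&z^2\end{pmatrix},\qquad a,\gamma\in\R .
$$
Every scalar compression $(P_0(z)h,h)$, $h\neq0$, is solvable in $\cN_0$. Indeed, either its constant term lies in $\C^+$, or it is a positive multiple of $z+iz^2+az^3$.

For the matrix problem {\bf (L)} holds with $B=(1,z)^\top$, and $D=2$. The space $\cX$ consists of the functions
$$
f=\frac pz\begin{pmatrix}0\\1\end{pmatrix}+\frac q{z^2}\begin{pmatrix}-z\\1\end{pmatrix},\qquad\text{and}\qquad\fp(f,f)=|p|^2+(a+\gamma)|q|^2 .
$$
In $\cM_1$ the polynomial $u$ must be a constant multiple of $(-z,1)^\top$, and $v$ is then the same multiple of $(-\gamma z^2,z+az^3)^\top$. So $r_0=0$, while $r_1=1$ if $a=\gamma=0$ and $r_1=0$ otherwise.

A Nevanlinna solution therefore exists exactly when $a+\gamma>0$ or $a=\gamma=0$. In all other cases $\kappa_0=\kappa_1=1$. For $a=-\gamma\ne0$ the Pick form is non-negative, but there is no solution in $\cN_0$.

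If the entry $z^2$ in the imaginary part is replaced by $0$, then $\Delta_0$ has an eigenvalue $-t^2+O(t^4)$. In that case there is no solution in any $\cN_\kappa$.
\end{example}

\begin{example}
Let $k\ge2$ and prescribe $Q(z)=zI+o(|z|^{2k-1})$ at $0$. Then $D=k$, $\dim\cX=mk$ and $\nu_+=m$. Moreover $r_0=0$ and $r_d=m$ for $1\le d<k$. Hence $\kappa_0=0$ and $\kappa_1=k-1$. Every solution other than $zI$ has at least $k-1$ negative squares. For $m=1$ and $k=2$ this contains the Burns--Krantz rigidity theorem in its half plane form, cf.\ \cite{BK,DHS}.

Now prescribe in addition the boundary value $I+iK$ at the point $1$, where $K\ge0$ has rank $s\ge1$. This leaves $\cX$ and $\fp$ unchanged, but imposes $Ku(1)=0$ on $\cM$. Thus $r_d=m-s$ for $1\le d<k$. The enlarged problem is solvable in $\cN_\kappa$ exactly for $\kappa\ge s(k-1)$.
\end{example}

\section{Conclusions}

For finitely many nodes and finite orders, the existence and uniqueness questions of the matrix boundary Carath\'eodory--Fej\'er problem are now answered for all data. The existence part can be stated as follows.

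\begin{theorem}
For arbitrary data and $\kappa\ge0$ the following are equivalent.
\begin{itemize}
\item[{\bf I}] Some $Q\in\cN_\kappa$ has the prescribed non-tangential expansions.
\item[{\bf II}] Some $Q\in\cN_\kappa$ is rational in $\C^+$, holomorphic at the nodes, and has the prescribed Taylor coefficients there.
\item[{\bf III}] Condition {\bf (L)} holds, and $\kappa=\kappa_0$ or $\kappa\ge\kappa_1$.
\end{itemize}
\end{theorem}

The essential new point is the treatment of non-Hermitian matrix coefficients in {\bf I}$\Rightarrow${\bf III} and {\bf III}$\Rightarrow${\bf II}. To our knowledge it is new already for one node and $\kappa=0$. We have not parametrized the set of solutions. Operator valued data and expansions of infinite order are also not covered, since the count of squares in Theorem \ref{general} uses finite dimension.

\end{document}
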